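\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\del}{\partial}
\newcommand{\Lp}{\mc L}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spann}{span}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\title{Ideals in enveloping algebras of affine Kac-Moody algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a twisted or untwisted affine Kac-Moody algebra with central element $c$.
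Biswal and Sierra proved that $U(L)/(c-\lambda)$ has just-infinite growth for every scalar $\lambda$, and is simple if $\lambda\neq 0$.
We give a short, self-contained proof, which reduces the problem to a count of monomials in the polynomial ring generated by the loops of a highest root vector.
The same argument applies to Poisson ideals of the symmetric algebra of $L$.
\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

We work over an algebraically closed field $\kk$ of characteristic $0$.
Let $L$ be an affine Kac-Moody algebra of any type, with central element $c$ and derived subalgebra $L'$.
For $\lambda\in\kk$, write $U_\lambda(L)=U(L)/(c-\lambda)$ and $U_\lambda(L')=U(L')/(c-\lambda)$.
The purpose of this paper is to give a short proof of the following theorem of Biswal and Sierra.

\begin{theorem}[{\cite[Theorem~1.1]{BS}}]\label{ithm:U}
Let $\lambda\in\kk$, and let $A$ be $U_\lambda(L)$ or $U_\lambda(L')$.
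\begin{itemize}
\item[(0)] $A$ has just-infinite growth.
\item[(1)] If $\lambda\neq0$, then $A$ is simple.
\item[(2)] If $U$ is $U(L)$ or $U(L')$, then every nonzero ideal of $U$ meets $\kk[c]$ nontrivially. Equivalently, $U\otimes_{\kk[c]}\kk(c)$ is simple.
\end{itemize}
\end{theorem}

Ideals are two-sided throughout.
An algebra has {\em polynomial growth}, or finite Gelfand-Kirillov dimension, if there is an integer $q$ such that each finite-dimensional subspace $V$ satisfies $\dim V^n\leq n^q$ for $n\gg0$.
It has {\em just-infinite growth} if it does not have polynomial growth, but its quotient by any nonzero ideal does.

Our argument also gives the companion result for the Poisson algebras $S_\lambda(L)=S(L)/(c-\lambda)$ and $S_\lambda(L')=S(L')/(c-\lambda)$.

\begin{theorem}[{\cite[Theorem~1.2]{BS}}]\label{ithm:S}
Let $\lambda\in\kk$, and let $A$ be $S_\lambda(L)$ or $S_\lambda(L')$.
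\begin{itemize}
\item[(0)] The quotient of $A$ by any nonzero Poisson ideal has polynomial growth.
\item[(1)] If $\lambda\neq0$, then $A$ is Poisson simple.
\item[(2)] If $S$ is $S(L)$ or $S(L')$, then every nonzero Poisson ideal of $S$ meets $\kk[c]$ nontrivially. Equivalently, $S\otimes_{\kk[c]}\kk(c)$ is Poisson simple.
\end{itemize}
\end{theorem}

To our knowledge, the only previous proof of Theorem~\ref{ithm:U} is the one in \cite{BS}; our comparisons and numbering refer to the December 2021 version of that paper.
That proof develops the method used by Iyudu and Sierra \cite{IS} for the Virasoro algebra.
It plays two orders on PBW monomials against each other to produce elements of an ideal with prescribed leading terms, which requires detailed control of the twisted root data.
A growth estimate for modules and the theory of Poisson GK-dimension then carry the result from current algebras to $L$, and simplicity comes from a computation in $\widehat{\mf{sl}_2}$.
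More recently, Pham and Tan \cite{PT} proved the Virasoro analogue of part (1) by means of standard polynomial identities.

The work closest to ours is that of Petukhov and Sierra \cite{PS} on untwisted loop algebras.
Let $E$ be the polynomial ring generated by the loops of a highest root vector.
They show that every nonzero ideal contains the kernel of a universal evaluation map, by studying its intersection with $E$ in terms of symmetric Laurent polynomials.
As in \cite[Section~6]{BS}, the fact that this intersection is nonzero is deduced from Theorem~\ref{ithm:U}(0).

We argue in the opposite direction. For a nonzero ideal $J$ of $A$, there are three steps.
\begin{itemize}
\item[(a)] We show directly that $J\cap E\neq0$. The reason is that $E$ is the centraliser in $A$ of the loop algebra of the positive nilradical.
\item[(b)] We show that, modulo $J$, the ring $E$ is spanned by monomials with a bounded number of distinct variables. These are easy to count.
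\item[(c)] We show that $A$ is a product of finitely many conjugates of $E$ (and of $\kk[d]$, where $d$ is the degree derivation), under automorphisms which preserve every ideal. Thus the count in $E$ is the only one needed.
\end{itemize}
This proves (0), and parts (1) and (2) follow in a few lines.
All affine types and all levels are treated at once, and no result of \cite{BS}, \cite{IS} or \cite{PS} is assumed.

Several ingredients are borrowed.
Step (a) lifts to the enveloping algebra an argument made for symmetric algebras in \cite[Lemmata~3.2 and~4.1]{BS}.
In step (b), the grading and shift invariance of $J\cap E$ are in \cite[Corollary~6.4]{BS}, and the translation into ideals of rings of symmetric Laurent polynomials is in \cite{PS}; a dual description goes back to Feigin and Stoyanovsky \cite{FS}.
The weights used in step (c) are of the kind used in \cite[Section~4]{IS} and \cite[Section~5]{BS}.
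The simplification comes from proving (a) first, from the count in (b), and from using conjugation in (c) in place of a reduction procedure for arbitrary PBW monomials.

Section~\ref{BASICS} fixes notation.
Steps (a) and (b) are carried out in Section~\ref{REDUCTION} and step (c) in Section~\ref{GROWTH}.
We finish the proof of Theorem~\ref{ithm:U} in Section~\ref{SIMPLE}, and prove Theorem~\ref{ithm:S} in Section~\ref{POISSON}.

\section{Notation and basic facts}\label{BASICS}

\subsection{The loop realisation}
We use the standard description of $L$ from \cite[Theorems~7.4 and~8.3]{Kac}.
Let $\mf g=\mf n^-\oplus\mf h\oplus\mf n^+$ be a finite-dimensional simple Lie algebra, and let $\sigma$ be a diagram automorphism of order $r\geq1$.
Fix a primitive $r$th root of unity $\eta$, and let $\mf g_{\ol j}$ be the $\eta^j$-eigenspace of $\sigma$.
For a $\sigma$-stable subalgebra $\mf a$ of $\mf g$, put
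\[ \Lp\mf a=\bigoplus_{j\in\ZZ}(\mf a\cap\mf g_{\ol j})\,t^j\ \subseteq\ \mf g[t,t^{-1}].\]
For suitable $\mf g$ and $\sigma$ we have $L'=\Lp\mf g\oplus\kk c$ and $L=L'\oplus\kk d$, with $c$ central and
\[ [xt^i,yt^j]=[x,y]t^{i+j}+i\,\delta_{i+j,0}\,\kappa(x,y)\,c,\qquad [d,xt^j]=j\,xt^j .\]
Here $\kappa$ is a nonzero multiple of the Killing form.

The automorphism $\sigma$ preserves $\mf n^\pm$ and the grading of $\mf g$ by height, and it fixes the highest root $\theta$.
So a highest root vector $e$ lies in some $\mf g_{\ol\epsilon}$, and $h=\frac12\theta^\vee$ lies in $\mf g_{\ol0}$.
Since the adjoint representation is irreducible with highest weight vector $e$,
\begin{equation}\label{eq:hw}
\text{the centraliser of $\mf n^+$ in $\mf g$ is $\kk e$, and $e$ generates $\mf g$ as an $\mf n^-$-module.}
\end{equation}
For $a\in\ZZ$ put $e_a=et^{\epsilon+ra}$ and $h_a=ht^{ra}$. The $e_a$ commute with $\Lp\mf n^+$, hence with one another, and
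\begin{equation}\label{eq:rel}
[h_a,e_b]=e_{a+b},\qquad [h_a,h_b]=ra\,\delta_{a+b,0}\,\kappa(h,h)\,c,\qquad\text{where }\kappa(h,h)\neq0.
\end{equation}

\subsection{The PBW filtration}\label{ssPBW}
Let $A$ be $U_\lambda(L)$ or $U_\lambda(L')$, and let $\ol L$ be $L/\kk c$ or $L'/\kk c$ accordingly.
The PBW filtration $A_{\leq m}$ has associated graded ring $S(\ol L)$.
For $x\in L'$, the derivation $\ad x$ of $A$ preserves this filtration and every ideal, and it induces the adjoint action on $S(\ol L)$.
By the PBW theorem, the subalgebra
\[ E=\kk[e_a:a\in\ZZ]\subseteq A\]
is a polynomial ring.

Give $xt^j$ the height of $x$, and give $c$ and $d$ height $0$.
This grades $A$, and the heights occurring in $A_{\leq m}$ have absolute value at most $m\height\theta$. Therefore, for either choice of sign,
\begin{equation}\label{eq:nilp}
(\ad\Lp\mf n^\pm)^k(A_{\leq m})=0\quad\text{for }k>2m\height\theta .
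\end{equation}

\subsection{Growth}
Polynomial growth passes to subalgebras.
A polynomial ring in infinitely many variables does not have polynomial growth, since the span $V$ of $1$ and $p$ variables has $\dim V^n=\binom{n+p}{p}$.
In particular, $A$ does not have polynomial growth.

\section{Reduction to a polynomial ring}\label{REDUCTION}

In this section we show that a nonzero ideal of $A$ meets $E$, and that the intersection is large.

\begin{proposition}\label{prop:meet}
If $J$ is a nonzero ideal of $A$, then $J\cap E\neq0$.
\end{proposition}

\begin{proof}
Take a nonzero element of $J$ and bracket it with elements of $\Lp\mf n^+$ for as long as a nonzero result is possible.
By \eqref{eq:nilp} this process stops, at some $0\neq u\in J$ with $[\Lp\mf n^+,u]=0$.
We show that every $u\in A$ with this property lies in $E$, by induction on its PBW degree $m$. The case $m=0$ is trivial.

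Let $F\in S^m(\ol L)$ be the symbol of $u$.
Choose a subspace $W\subseteq\ol L$ of least dimension with $F\in S(W)$, and a basis $w_1,\dots,w_p$ of $W$.
The derivatives $\del F/\del w_i$ are linearly independent: otherwise one of them would vanish after a change of basis, and $W$ could be made smaller.
For $0\neq x\in\mf n^+\cap\mf g_{\ol j}$ we have
\[ \sum_{i=1}^p\,[xt^j,w_i]\,\frac{\del F}{\del w_i}=0\quad\text{in }S(\ol L).\]
Take $j$ large in its class modulo $r$.
Then the $[xt^j,w_i]$ involve only higher powers of $t$ than those occurring in $W$, so they lie in a complement $W'$ of $W$.
Multiplication $W'\otimes S(W)\to S(\ol L)$ is injective, so $[xt^j,w_i]=0$ for every $i$.

Write $w_i=y+\mu d$ with $y\in\Lp\mf g$ and $\mu\in\kk$.
We have shown that $[x,y]=\mu jx$ in $\mf g[t,t^{-1}]$ for infinitely many $j$.
Hence $\mu=0$ and $[x,y]=0$.
The elements $x$ span $\mf n^+$, so by \eqref{eq:hw} each $w_i$ is a linear combination of the $e_a$.
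Thus $F$ is also the symbol of some $u'\in E$.
Now $u-u'$ commutes with $\Lp\mf n^+$ and lies in $A_{\leq m-1}$, so it lies in $E$ by induction.
\end{proof}

By \eqref{eq:rel}, the ideal $J\cap E$ of $E$ is stable under every $\ad h_a$.
For $n\geq0$, let $E(n)$ be the span of the monomials of degree at most $n$ in $e_{-n},\dots,e_n$.

\begin{proposition}\label{prop:count}
Let $I$ be a nonzero ideal of $E$ which is stable under every $\ad h_a$.
There is an integer $D$ such that, for all $n$, the image of $E(n)$ in $E/I$ has dimension at most $(2n+1)^D$.
\end{proposition}

\begin{proof}
Let $E_m$ be the space of homogeneous polynomials of degree $m$.
As $\ad h_0$ acts on $E_m$ by the scalar $m$, the ideal $I$ is the sum of the spaces $I_m=I\cap E_m$.
For $m\geq1$, identify $E_m$ with the ring $\Lambda_m$ of symmetric Laurent polynomials in $z_1,\dots,z_m$, by the linear bijection
\[ e_{a_1}\cdots e_{a_m}\ \longmapsto\ \sum_{\pi\in\mf S_m}z_{\pi(1)}^{a_1}\cdots z_{\pi(m)}^{a_m}.\]
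By \eqref{eq:rel}, $\ad h_a$ becomes multiplication by $z_1^a+\dots+z_m^a$.
By Newton's identities, the algebra generated by these power sums contains all symmetric polynomials and $(z_1\cdots z_m)^{-1}$, so it is $\Lambda_m$.
Hence $I_m$ is an ideal of $\Lambda_m$.

The shift automorphism $e_a\mapsto e_{a+1}$ of $E$ acts on $\Lambda_m$ as multiplication by the unit $z_1\cdots z_m$, so it maps $I$ onto $I$.
We may therefore replace $E(n)$ by the span of the set $X_n$ of monomials of degree at most $n$ in $e_0,\dots,e_{2n}$.

Order the monomials of $E^+=\kk[e_0,e_1,\dots]$ lexicographically, comparing the exponents of variables with larger index first.
This order is compatible with multiplication.
For $a_1\geq\dots\geq a_m\geq0$, an element of $E^+\cap E_m$ has leading monomial $e_{a_1}\cdots e_{a_m}$ exactly when the corresponding symmetric polynomial has lexicographic leading monomial $z_1^{a_1}\cdots z_m^{a_m}$.

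By shift invariance, we can fix $m\geq1$ and $0\neq F\in I_m\cap E^+$.
Let $e_{b_1}\cdots e_{b_m}$ be the leading monomial of $F$, with $b_1\geq\dots\geq b_m$, and put $N=b_1+1$.
Suppose that
\begin{equation}\label{eq:gaps}
a_m\geq N\qquad\text{and}\qquad a_i-a_{i+1}\geq N\quad(1\leq i<m).
\end{equation}
Then $a_1-b_1\geq\dots\geq a_m-b_m\geq0$.
Multiplying $F$, in $\Lambda_m$, by the symmetrisation of $z_1^{a_1-b_1}\cdots z_m^{a_m-b_m}$ gives an element of $I_m\cap E^+$ with leading monomial $e_{a_1}\cdots e_{a_m}$.

Now let $M\in X_n$ involve more than $mN$ distinct variables, with indices $i_0<i_1<i_2<\cdots$.
The sequence $(a_1,\dots,a_m)=(i_{mN},\dots,i_{2N},i_N)$ satisfies \eqref{eq:gaps}, and $e_{a_1}\cdots e_{a_m}$ divides $M$.
So $M$ is congruent modulo $I$ to a linear combination of smaller monomials of $E^+$ of the same degree.
A smaller monomial cannot involve a variable beyond $e_{2n}$, so these all lie in $X_n$.

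By induction along the finite ordered set $X_n$, its span is spanned modulo $I$ by the monomials in $X_n$ with at most $mN$ distinct variables.
Each of these is a product of $mN$ factors $e_a^k$ with $0\leq a\leq2n$ and $0\leq k\leq n$, so there are at most $(2n+1)^{2mN}$ of them.
\end{proof}

\section{Just-infinite growth}\label{GROWTH}

We now pass from $E$ to $A$.
For $x\in\Lp\mf n^-$ the derivation $\ad x$ of $A$ is locally nilpotent, by \eqref{eq:nilp}.
Let $G$ be the group generated by the automorphisms $\exp(\ad x)$ of $A$.
Every element of $G$ maps every ideal of $A$ onto itself.

The group $G$ preserves the subspace $\kk\oplus\Lp\mf g$ of $A$, and so acts on the quotient $(\kk\oplus\Lp\mf g)/\kk=\Lp\mf g$.
This is a finitely generated module over $R=\kk[t^r,t^{-r}]$, and the action of $G$ on it is $R$-linear because the loop bracket is.

\begin{lemma}\label{lem:span}
There are $\phi_1,\dots,\phi_s\in G$ such that $\phi_1(e_0),\dots,\phi_s(e_0)$ generate $\Lp\mf g$ as an $R$-module.
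\end{lemma}

\begin{proof}
Let $Y$ be the $R$-submodule of $\Lp\mf g$ generated by the orbit $Ge_0$.
It is $G$-stable.
For $x\in\Lp\mf n^-$, the nilpotent operator $\ad x$ on $\Lp\mf g$ is a polynomial in $\exp(\ad x)$, so it also preserves $Y$.
By \eqref{eq:hw}, $\mf g$ is spanned by elements
\[ y=[x_1,[\dots,[x_p,e]\dots]],\qquad p\geq0,\quad x_i\in\mf n^-\cap\mf g_{\ol{j_i}}.\]
Such an element lies in $\mf g_{\ol j}$, where $j=\epsilon+j_1+\dots+j_p$, and $yt^j=[x_1t^{j_1},[\dots,[x_pt^{j_p},e_0]\dots]]$ lies in $Y$.
The elements $yt^j$ generate $\Lp\mf g$ over $R$, so $Y=\Lp\mf g$.
As this module is finitely generated, finitely many elements of the orbit suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:U}(0)]
We treat $A=U_\lambda(L)$; for $U_\lambda(L')$, omit $d$ throughout.
Let $J$ be a nonzero ideal of $A$.
We must show that $A/J$ has polynomial growth.

Take $\phi_1,\dots,\phi_s$ from Lemma~\ref{lem:span}, and put $x_{i,a}=\phi_i(e_a)\in A$.
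The image of $x_{i,a}$ in $\Lp\mf g$ is $t^{ra}x_i$, where $x_i$ is the image of $\phi_i(e_0)$.
These images span $\Lp\mf g$, so the $x_{i,a}$ and $d$ generate $A$. We call them {\em letters}.

Choose an integer $C\geq1$ such that each of the finitely many elements $[x_i,x_j]$ and $[d,x_i]$ of $\Lp\mf g$ is a linear combination of the $t^{rp}x_l$ with $|p|\leq C$.
Give $x_{i,a}$ weight $|a|+C$, and give $d$ weight $C$.
Modulo scalars,
\[ [x_{i,a},x_{j,b}]\equiv t^{r(a+b)}[x_i,x_j]\qquad\text{and}\qquad[d,x_{i,a}]\equiv t^{ra}\bigl(ra\,x_i+[d,x_i]\bigr).\]
Hence the commutator of two letters of weights $v$ and $w$ is a linear combination of $1$ and letters of weight at most $v+w$.

Let $A(n)$ be the span of the words in the letters of total weight at most $n$.
Interchanging two adjacent letters changes a word by a linear combination of shorter words of no greater weight.
By induction on length, $A(n)$ is therefore spanned by the words of weight at most $n$ in which the letters $x_{1,a}$ come first, then the $x_{2,a}$, and so on, with $d$ last.
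Such a word has at most $n$ letters, and every $x_{i,a}$ in it has $|a|\leq n$. Thus
\begin{equation}\label{eq:product}
A(n)\ \subseteq\ \phi_1(E(n))\cdots\phi_s(E(n))\cdot\spann(1,d,\dots,d^n).
\end{equation}

By Propositions~\ref{prop:meet} and~\ref{prop:count}, there is $D$ such that the image of $E(n)$ in $A/J$ has dimension at most $(2n+1)^D$.
Since $\phi_i(J)=J$, the same bound holds for $\phi_i(E(n))$.
By \eqref{eq:product}, the image of $A(n)$ has dimension at most $(2n+1)^{sD+1}$.

Any finite-dimensional subspace $V$ of $A/J$ lies in the image of some $A(w)$, and then $V^n$ lies in the image of $A(wn)$.
So $\dim V^n\leq(2wn+1)^{sD+1}\leq n^{sD+2}$ for $n\gg0$.
\end{proof}

\section{Simplicity at nonzero level}\label{SIMPLE}

The remaining parts of Theorem~\ref{ithm:U} follow from part (0) and the usual proof that a Weyl algebra is simple.

\begin{proof}[Proof of Theorem~\ref{ithm:U}(1)]
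Let $\lambda\neq0$ and let $J$ be a nonzero ideal of $A$.
The subalgebra $H=\kk[h_1,h_2,\dots]$ of $A$ is a polynomial ring in infinitely many variables.
By part (0) it cannot embed in $A/J$, so $J\cap H\neq0$.
For $a\geq1$, \eqref{eq:rel} shows that $\ad h_{-a}$ acts on $H$ as a nonzero multiple of $\del/\del h_a$.
Thus $J\cap H$ is closed under all partial derivatives, and so contains a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:U}(2)]
Let $K$ be an algebraic closure of $\kk(c)$, and let $\lambda\in K^\times$ be the image of $c$.
Then $U\otimes_{\kk[c]}K$ is $U_\lambda(L\otimes_\kk K)$ or $U_\lambda(L'\otimes_\kk K)$, and so is simple by part (1) over the field $K$.
Let $J$ be a nonzero ideal of $U$.
As $U$ is free over $\kk[c]$, the ideal $J\otimes_{\kk[c]}K$ is nonzero, and hence $(U/J)\otimes_{\kk[c]}K=0$.
Since $K$ is flat over $\kk[c]$, the map $\kk[c]\to U/J$ is not injective. That is, $J\cap\kk[c]\neq0$.

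The two forms of the statement are equivalent because the ideals of the central localisation $U\otimes_{\kk[c]}\kk(c)$ are exactly the extensions of ideals of $U$.
\end{proof}

\section{Poisson ideals}\label{POISSON}

\begin{proof}[Proof of Theorem~\ref{ithm:S}]
Let $A$ be $S_\lambda(L)$ or $S_\lambda(L')$, filtered by polynomial degree.
Read $\ad x$ as $\{x,-\}$, and ``ideal of $A$'' as ``Poisson ideal of $A$''.
Every statement in Subsection~\ref{ssPBW} remains true.
Apart from the structure of $L$, these statements are all that Proposition~\ref{prop:meet}, Proposition~\ref{prop:count}, the construction of $G$ and Lemma~\ref{lem:span} rely on, so these carry over.
The inclusion \eqref{eq:product} is now immediate, because $A$ is commutative, and the count which follows it proves (0).
The two proofs in Section~\ref{SIMPLE}, with $S$ in place of $U$, then give (1) and (2).
\end{proof}

\end{document}
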